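\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathrm D}
\newcommand{\hD}{\hat{\mathrm D}}
\newcommand{\Lie}{\mathfrak L_\omega}
\newcommand{\Rus}{\mathfrak R_\omega}
\newcommand{\cR}{c_{\mathfrak R}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{(#1\,|\,#2)}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of a KAM theorem with first integrals]
{A short proof of the a-posteriori KAM theorem\\
for partially integrable Hamiltonian systems}
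\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figueras and Haro proved an a-posteriori KAM theorem for analytic Hamiltonian
systems with $n$ degrees of freedom and $n-d$ additional first integrals in
involution. It produces an invariant $d$-torus, with Diophantine frequency of
type $(\gamma,\tau)$, near an approximate one whose error $\ep$, measured in a
strip of width $\rho$, makes $\gamma^{-2}\rho^{-2\tau-1}\ep$ small. We give a
short, self-contained proof of this theorem. We show that the normal part of a
Newton step leaves an error that is tangent up to a very small remainder. The
tangent part of the step then transforms this error by an exact formula. No
estimates of approximate reducibility, or of Lie derivatives of the frame, are
needed. Fewer bounds on the system are used, and all the constants are explicit
in terms of a single number.
\end{abstract}

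\maketitle
\tableofcontents

\section{Introduction}

The theory founded by Kolmogorov \cite{Kolmogorov}, Arnold \cite{Arnold} and
Moser \cite{Moser62} explains how quasi-periodic motions of Hamiltonian systems
survive in spite of small divisors; see \cite{Llave} for an introduction. An
a-posteriori KAM theorem starts from a torus that is invariant up to a small
error, and finds an invariant one nearby. This is the point of view of the
parameterization method \cite{LGJV,HCFLM}, on which the computer assisted proofs
of \cite{FHL} rest. Haro and Luque \cite{HL} extended the method to systems with
first integrals in involution.

Let the frequency be Diophantine of type $(\gamma,\tau)$, and let the error have
size $\ep$ in a complex strip of width $\rho$. The theorems in \cite{LGJV,HL}
need $\gamma^{-4}\rho^{-4\tau}\ep$ to be small. Villanueva \cite{Villanueva}
lowered the requirement to the smallness of $\gamma^{-2}\rho^{-2\tau-1}\ep$, by
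applying the tangent correction as a change of angles instead of adding it.
Figueras and Haro \cite[Theorem 2.18]{FH} reached the same threshold in the
presence of first integrals, for any exact symplectic form with a compatible
metric. Theirs is the only proof we know in this generality. It goes through five
preparatory lemmas, a long iterative lemma and four tables of constants. (The
paradifferential method of Alazard and Shao \cite{AS} avoids the Newton scheme in
several KAM problems, but it works in finite regularity and does not address this
statement.)

The purpose of this paper is to prove the theorem of \cite{FH} by a much shorter
argument; see Theorem~\ref{thm:KAM}. We use the same correction of the torus as
\cite{FH}, where it is adapted from \cite{Villanueva}. What changes is the reason
why the correction works, in four respects.
\begin{enumerate}
\item A closed formula expresses the normal error through the actions of the
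torus. It shows at once that this error has zero average, and that the Lagrangian
defect of the tangent frame is the curl of the normal correction.
\item After the normal correction the error is $\bar Lw+R$, where $\bar L$ is the
tangent frame, $w$ has zero average, and $R$ is smaller than the expected new
error by a factor $\gamma\delta^\tau$, with $\delta$ the loss of width. To see
this we do not reduce the linearized dynamics to triangular form, and we never
estimate a Lie derivative of the frame. The one troublesome term is a combination
of the normal vectors, and its size is read from the equation itself. Thus Lemmas
3.4 and 3.5 of \cite{FH} disappear, together with the hypotheses on the sizes of
the vector field and of its first derivative.
\item The tangent correction replaces $w$ by $w\circ\phi-w$, where $\phi$ is the
change of angles. Both quadratic estimates follow from this identity. In
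\cite{FH} they require an intermediate normal error, a second use of the
Lagrangianity lemma, and a splitting of the tangent error into five terms.
\item The non-degeneracy conditions are not updated at each step. One Lipschitz
estimate compares every iterate with the initial torus.
\end{enumerate}

Several ingredients are borrowed. The adapted frame and the torsion come from
\cite{LGJV,HL,FH}. The idea of controlling the Lagrangian defect by the normal
error alone is due to \cite{Villanueva,FH}. Pulling back the action form is the
classical way to prove that invariant tori are isotropic \cite{Moser66,Herman},
and it is used for approximate tori in \cite{LGJV,BB}. The small divisors
estimate is R\"ussmann's \cite{Russmann}. No result of these papers is assumed.

Section~\ref{sec:setting} fixes the setting and ends with the statement of the
theorem, which is proved in Section~\ref{sec:proof}. Appendix~\ref{app} recalls
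the proof of R\"ussmann's estimate.

\section{The setting and the KAM theorem}\label{sec:setting}

\subsection{Basic notation}

We write $|\cdot|_\infty$ for the maximum norm, which is the one used for
$\dist$, and $|\cdot|$ for the Euclidean norm and its operator norm. Let
$\TT^d=\RR^d/\ZZ^d$ and
$\TT^d_\rho=\{\theta\in\CC^d/\ZZ^d:|\operatorname{Im}\theta|_\infty<\rho\}$. A map
on $\TT^d_\rho$ is \emph{real-analytic} if it is holomorphic and real on $\TT^d$.
Its average over $\TT^d$ is denoted by $\aver{\cdot}$.

For a matrix-valued map $A$ on a set $\mathcal W$ we put
\[
|A|_{\mathcal W}=\sup_{\mathcal W}|A|,\qquad
\|A\|_{\mathcal W}=\max_i\sum_j\sup_{\mathcal W}|A_{ij}|,
\]
with the subscript $\rho$ when $\mathcal W=\TT^d_\rho$. The norm
$\|\D^kA\|_{\mathcal W}$ is obtained by replacing $\sup|A_{ij}|$ with
$\sum_{\ell_1,\dots,\ell_k}\sup|\partial_{\ell_1}\cdots\partial_{\ell_k}A_{ij}|$.
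We state the theorem with $\|\cdot\|$, as in \cite{FH}. We prove it with
$|\cdot|$, which is invariant under transposition. If $A$ has at most $2n$ rows
and at most $2n$ columns, then for $k\ge0$
\begin{equation}\label{eq:norms}
\|A\|_{\mathcal W}\le 2n\,|A|_{\mathcal W},\qquad
|\D^kA[v_1,\dots,v_k]|_{\mathcal W}\le
\sqrt{2n}\,\|\D^kA\|_{\mathcal W}\,|v_1|\cdots|v_k| .
\end{equation}

\subsection{Symplectic setting and first integrals}

Fix $2\le d\le n$. An open set $U\subset\RR^{2n}$ carries an exact symplectic
form, a Riemannian metric and a compatible almost-complex structure. Their
matrices $\Omega$, $G$, $J$, and the vector $a$ of the action form, satisfy
\begin{equation}\label{eq:triple}
\Omega=(\D a)^\top-\D a,\qquad J^\top\Omega=G=G^\top,\qquad J^2=-I,\qquad
J^\top\Omega J=\Omega .
\end{equation}
We are given a Hamiltonian $h:U\to\RR$ and a moment map $p:U\to\RR^{n-d}$. This
means that $h,p_1,\dots,p_{n-d}$ are independent and pairwise in involution. The
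fields $X_h=\Omega^{-1}(\D h)^\top$ and $X_p=\Omega^{-1}(\D p)^\top$ satisfy
\begin{equation}\label{eq:fields}
\begin{gathered}
\D h\,X_p=0,\qquad \D p\,X_p=0,\qquad \D X_h\,X_p=\D X_p[X_h],\\
\D\Omega[X_h]+(\D X_h)^\top\Omega+\Omega\,\D X_h=0 .
\end{gathered}
\end{equation}
The \emph{moment flow} $\Phi(s,z)$ is the joint local flow of the columns of
$X_p$. It is symplectic and commutes with the flow of $X_h$, so that
$\Phi(0,z)=z$ and
\begin{equation}\label{eq:flow}
\D_s\Phi=X_p\circ\Phi=\D_z\Phi\,X_p,\qquad X_h\circ\Phi=\D_z\Phi\,X_h,\qquad
(\D_z\Phi)^\top(\Omega\circ\Phi)\,\D_z\Phi=\Omega .
\end{equation}
When $d=n$ there is no $p$, and $\Phi$ is the identity. The \emph{torsion} of $h$
is
\[
T_h=\Omega\,\bigl(\D X_h+\D J[X_h]\,J+J\,\D X_h\,J\bigr).
\]

\subsection{Invariant tori and adapted frames}

For $\omega\in\RR^d$ let $\Lie u=-\D u[\omega]$. The \emph{error of invariance}
of $K:\TT^d\to U$ is
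\[
E=X_h\circ K+\Lie K .
\]
The torus is invariant with frequency $\omega$ when $E=0$. In formulas on the
torus, an object of phase space written without argument is evaluated at $K$. For
maps $V,W$ with $2n$ rows we write $\pair VW=V^\top\Omega W$.

The tangent frame $L$, the normal frame $N$, the torsion $T$ and the two
components of the error are defined by
\begin{gather*}
L=\begin{pmatrix}\D K&X_p\end{pmatrix},\qquad B=(L^\top GL)^{-1},\qquad
N=JLB,\qquad T=N^\top T_hN,\\
\eta^L=-\pair NE,\qquad \eta^N=\pair LE .
\end{gather*}
Put $\Omega_L=\pair LL$ and $\Omega_N=\pair NN$. By \eqref{eq:triple},
\begin{equation}\label{eq:pairings}
\pair NL=I,\qquad \pair LN=-I,\qquad \Omega_N=B\,\Omega_LB .
\end{equation}
The objects attached to $\bar K$, $K^+$, $K_j$, and so on, carry the same
decoration as the map.

\subsection{Analytic setting}

From now on $\omega$ is Diophantine of type $(\gamma,\tau)$, with $\gamma>0$ and
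$\tau\ge d-1$. That is, $|k\cdot\omega|\ge\gamma|k|_1^{-\tau}$ for all
$k\in\ZZ^d\setminus\{0\}$.

\begin{lemma}[Cauchy and R\"ussmann estimates]\label{lem:Russmann}
Let $v$ be a holomorphic vector-valued map on $\TT^d_\rho$. The equation
$\Lie u=v-\aver v$ has a unique holomorphic solution $u=\Rus v$ on $\TT^d_\rho$
with zero average, and $u$ is real-analytic if $v$ is. For $0<\delta<\rho$,
\[
|\D v|_{\rho-\delta}\le\frac{|v|_\rho}{\delta},\qquad
|\Rus v|_{\rho-\delta}\le\frac{\cR}{\gamma\delta^\tau}\,|v|_\rho,
\qquad\text{where}\quad
\cR^2=\frac{2^d\,\Gamma(2\tau+1)}{12\,(2\pi)^{2\tau}} .
\]
\end{lemma}

See Appendix~\ref{app} for the proof.

\subsection{The KAM theorem}

\begin{theorem}[KAM theorem with first integrals]\label{thm:KAM}
In the setting above, let $K:\TT^d\to U$ and assume the following.
\begin{itemize}
\item[$H_1$] The maps $a,\Omega,G,J,h,p,X_h,X_p$ extend holomorphically to an
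open set $\cU\subset\CC^{2n}$ containing $U$. The moment flow extends to a
holomorphic map $\Phi:\mathcal D\to\cU$, with
$\mathcal D\subset\CC^{n-d}\times\cU$ open. A constant $c$ bounds
$\|\D^2X_h\|_{\cU}$, $\|\D_z\Phi\|_{\mathcal D}$, and the norms $\|F\|_{\cU}$ and
$\|\D F\|_{\cU}$ for $F=\Omega,G,J,T_h,X_p$.

\item[$H_2$] There are numbers $0<\rho<r$ and an open set $\cU_0\subset\cU$ with
$\{|s|_\infty<r\}\times\cU_0\subset\mathcal D$. The map $K$ is real-analytic on
$\TT^d_\rho$, is $C^1$ up to the boundary, and sends the closed strip into
$\cU_0$. The inverses $B$ and $\aver T^{-1}$ exist, and there are numbers
$\sigma_Y$ such that
\begin{equation}\label{eq:list}
\|Y\|_\rho<\sigma_Y\qquad\text{for}\quad
Y=\D K,\ (\D K)^\top,\ B,\ N,\ N^\top,\ \aver T^{-1}.
\end{equation}
\end{itemize}
Given $\rho_\infty\in\,]0,\rho[$ and $\delta\in\,]0,(\rho-\rho_\infty)/3[$, define
\begin{gather*}
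m=\min_Y\,(\sigma_Y-\|Y\|_\rho),\qquad
\Delta=\dist(K(\TT^d_\rho),\partial\cU_0),\qquad q=\max\{4,\delta\},\\
M=2n\max\bigl\{c+\sigma_{\D K},\ \sigma_B,\ \sigma_N,\
c\,\sigma_N\sigma_{N^\top},\ \sigma_{\aver T^{-1}},\ \gamma\delta^\tau,\
(1+\cR)\,q^{\tau+1}\bigr\},\\
\mathfrak C=\max\Bigl\{M^{26},\ \frac{M^{26}}m,\ \frac{M^{10}\delta}\Delta\Bigr\}.
\end{gather*}
Suppose that
\begin{equation}\label{eq:hyp}
\frac{\mathfrak C\,\ep}{\gamma\delta^{\tau+1}}<1,\qquad\text{where}\quad
\ep=\max\Bigl\{\|\eta^L\|_\rho,\ \frac{\|\eta^N\|_\rho}{\gamma\delta^\tau}\Bigr\}.
\end{equation}
Then there is a map $K_\infty$, real-analytic on a strip wider than
$\rho_\infty$ and with values in $\cU_0$, such that
$X_h\circ K_\infty+\Lie K_\infty=0$. It satisfies
\begin{equation}\label{eq:concl1}
\dist(K_\infty(\TT^d_{\rho_\infty}),\partial\cU_0)>0,\qquad
\|K_\infty-K\|_{\rho_\infty}\le\frac{M^{10}\ep}{\gamma\delta^\tau},
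\end{equation}
and, for each of the six objects in \eqref{eq:list},
\begin{equation}\label{eq:concl2}
\|Y_\infty\|_{\rho_\infty}<\sigma_Y,\qquad
\|Y_\infty-Y\|_{\rho_\infty}\le\frac{M^{26}\ep}{\gamma\delta^{\tau+1}} .
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 2.18]{FH} imply $H_1$ and $H_2$, with $c$ the
largest of its global bounds. Its smallness condition has the form
\eqref{eq:hyp}, and its conclusions are \eqref{eq:concl1} and \eqref{eq:concl2}.
As in \cite{FH}, the constant $\mathfrak C$ is explicit, involves the margins $m$
and $\Delta$ through the quotients $1/m$ and $\delta/\Delta$, and stays bounded as
$\gamma,\delta\to0$. In particular, \eqref{eq:hyp} holds when
$\gamma^{-2}\delta^{-2\tau-1}\|E\|_\rho$ is small enough. We do not use the
control constants of hypothesis $H_3$ in \cite{FH}, nor bounds on $X_h$ and
$\D X_h$. Our constants have not been tuned numerically, and for a computer
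assisted proof the tables of \cite{FH} should be expected to give better values.
\end{remark}

\begin{remark}
The set $K_\infty(\TT^d)$ is an embedded torus. Indeed, $K_\infty$ is an
immersion because $B_\infty$ exists. If
$K_\infty(\theta+\alpha)=K_\infty(\theta)$ for one $\theta$, then the same holds
for every $\theta$, by uniqueness of trajectories and density of the linear flow.
These $\alpha$ form a finite group, and $K_\infty$ embeds the quotient of $\TT^d$
by it. A nontrivial subgroup of $\TT^d$ has an element at distance at least $1/3$
from $0$. Hence $K_\infty$ itself is injective as soon as $2\|K_\infty-K\|_{\rho_\infty}$ is
less than $\min\{|K(\theta)-K(\theta')|_\infty:\theta,\theta'\in\TT^d,\
\dist(\theta,\theta')\ge1/3\}$. By \eqref{eq:flow}, the tori
$\Phi(s,K_\infty(\TT^d))$ are also invariant for small real $s$.
\end{remark}

\section{Proof of the KAM theorem}\label{sec:proof}

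The number $M$ is fixed throughout. Since $n\ge2$ and $\tau\ge1$, we have
$M\ge4^{\tau+2}\ge64$, and we use this to absorb numerical factors. By
\eqref{eq:norms} and $\sqrt{2n}\le n$, all the quantities in $H_1$ have Euclidean
norm at most $M/2$. So do $L,B,N,T,\aver T^{-1}$ for the given torus.

Let $\cV\subset\cU_0$ be the union of the open Euclidean balls of radius $\Delta$
centred at the points of $K(\TT^d_\rho)$. This set is connected, is symmetric
under conjugation, and meets $U$. By analytic continuation, \eqref{eq:triple} and
\eqref{eq:fields} hold on $\cV$, \eqref{eq:flow} holds on
$\{|s|_\infty<r\}\times\cV$, and all these maps are real at real points.

We call a real-analytic map from a strip into $\cV$ \emph{admissible} if its
objects $L,B,N,T,\aver T^{-1}$ exist and have Euclidean norm at most $M$ on that
strip.

\subsection{Some lemmas on approximately invariant tori}

The first lemma takes care of non-degeneracy for the whole iteration.

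\begin{lemma}\label{lem:stability}
Let $K$ be the torus of Theorem~\ref{thm:KAM}, and let $K'$ be real-analytic on
$\TT^d_{\rho'}$ with $0<\rho'\le\rho$. Assume that $|K'-K|_{\rho'}<\Delta$ and
\[
|K'-K|_{\rho'}\le t,\qquad |\D K'-\D K|_{\rho'}\le t,\qquad t\le M^{-15}.
\]
Then $K'$ is admissible, and $|Y'-Y|_{\rho'}\le M^{15}t$ for
$Y=L,B,N,T,\aver T^{-1}$.
\end{lemma}

\begin{proof}
The segment from $K(\theta)$ to $K'(\theta)$ lies in $\cV$. Hence $G,J,T_h,X_p$
change by at most $Mt$, and $L$ changes by at most $M^2t$. We now use two rules.
If three factors stay bounded by $M$ and each changes by at most $M^kt$, then
their product changes by at most $3M^{k+2}t\le M^{k+3}t$. If $|A^{-1}|\le M/2$ and
$A$ changes by at most $M^kt\le1/M$, then the new matrix has an inverse bounded by
$M$ (Neumann series), and the inverse changes by at most $M^{k+2}t$. Thus
\[
L,\quad L^\top GL,\quad B,\quad N,\quad T,\quad \aver T^{-1}
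\]
change, in turn, by at most $M^kt$ with $k=2,5,7,10,13,15$. Each change is at most
$1$, so an object that was bounded by $M/2$ is still bounded by $M$ when it enters
the next product.
\end{proof}

In the next two lemmas $K$ is any admissible map. For a map $u$ on the torus, let
$\hD u=\begin{pmatrix}\D u&0\end{pmatrix}$ be its derivative completed with $n-d$
zero columns.

\begin{lemma}\label{lem:actions}
We have $\aver{\eta^N}=0$, and $\xi_0=\Rus\eta^N$ satisfies
$\Omega_L=\hD\xi_0-(\hD\xi_0)^\top$.
\end{lemma}

\begin{proof}
Let $\beta=(\D K)^\top a$, and consider the vector of actions
$b=(\beta,p\circ K)$, with values in $\CC^n$. The matrix $\D\beta$ is the sum of
$(\D K)^\top\D a\,\D K$ and a symmetric matrix, so
$\pair{\D K}{\D K}=(\D\beta)^\top-\D\beta$. Also
$\pair{\D K}{X_p}=(\D(p\circ K))^\top$ and $\pair{X_p}{X_p}=0$. Together, these say
that
\[
\Omega_L=(\hD b)^\top-\hD b .
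\]
Put $\hat\omega=(\omega,0)\in\RR^n$, so that $E=X_h-L\hat\omega$. Since
$\pair L{X_h}=(\hD(h\circ K))^\top$, we get
\[
\eta^N=\pair L{X_h}-\Omega_L\hat\omega=(\hD f)^\top-\Lie b,\qquad
f=h\circ K-\hat\omega\cdot b .
\]
Hence $\eta^N$ has zero average and $\xi_0=(\hD\,\Rus f)^\top-b+\aver b$. It
follows that $\hD\xi_0+\hD b$ is the Hessian of $\Rus f$ completed with zeros,
which is symmetric.
\end{proof}

Let $\cX V=\D X_h\,V+\Lie V$ denote the linearization of the invariance equation.

\begin{lemma}\label{lem:identities}
For all holomorphic maps $V,W$ with $2n$ rows,
\begin{align}
\cX L&=\begin{pmatrix}\D E&\D X_p[E]\end{pmatrix},\label{eq:XL}\\
\Lie\pair VW&=\pair{\cX V}W+\pair V{\cX W}+V^\top\D\Omega[E]\,W,\label{eq:wronskian}\\
\cX(JW)&=\Omega^{-1}T_hJW+J\,\cX W+\D J[E]\,W.\label{eq:XJ}
\end{align}
\end{lemma}

\begin{proof}
For any map $F$ on phase space, $\Lie(F\circ K)=\D F[E]-\D F[X_h]$. With $F=X_p$
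and \eqref{eq:fields}, this gives the second block of \eqref{eq:XL}. The first
block is the derivative of the definition of $E$. With $F=\Omega$, the product
rule and the last identity in \eqref{eq:fields} give \eqref{eq:wronskian}. With
$F=J$ we find
\[
\cX(JW)-J\,\cX W=\bigl(\D X_h\,J-\D J[X_h]-J\,\D X_h\bigr)W+\D J[E]\,W,
\]
and the matrix in parentheses is $\Omega^{-1}T_hJ$ because $J^2=-I$.
\end{proof}

\subsection{One step of the iteration}

In this subsection $K,\rho,\delta,\ep$ denote the data of the current step, not
those of the theorem.

\begin{lemma}[Iterative lemma]\label{lem:step}
Let $K$ be admissible on $\TT^d_\rho$, with $\rho<r$. Let $\delta,\mu\in\,]0,1]$
and $\ep\ge0$ satisfy
\[
4\delta<\rho,\qquad \mu\le\gamma\delta^\tau/\cR,\qquad
|\eta^L|_\rho\le\ep,\qquad |\eta^N|_\rho\le\mu\ep,
\]
and put $\lambda=\ep/(\mu\delta)$. Assume that $M^{11}\lambda\le1$, and that $\cV$
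contains the closed balls of radius $M^6\lambda\delta$ centred at the points of
$K(\TT^d_\rho)$. Then there is a real-analytic map
$K^+:\TT^d_{\rho-4\delta}\to\cV$ such that, on this strip,
\begin{gather}
|K^+-K|\le M^6\lambda\delta,\qquad |\D K^+-\D K|\le M^6\lambda,\label{eq:move}\\
|E^+|\le M^{15}\lambda\ep,\qquad |(\eta^N)^+|\le M^{16}\lambda\mu\ep.\label{eq:quad}
\end{gather}
\end{lemma}

\begin{proof}
Put $\nu=\ep/\delta=\lambda\mu$, so that $\ep\le\nu\le\lambda\le M^{-11}$. By
Lemma~\ref{lem:Russmann}, at the price of a loss of width $\delta$, a derivative
costs a factor $1/\delta$ and $\Rus$ costs a factor $1/\mu$.

\medskip\noindent\emph{Step 1: The frame.}
The map $\xi_0=\Rus\eta^N$ satisfies $|\xi_0|_{\rho-\delta}\le\ep$. By
Lemma~\ref{lem:actions} and \eqref{eq:pairings},
\begin{equation}\label{eq:defect}
|\Omega_L|_{\rho-2\delta}\le2\nu\le\tfrac12,\qquad
|\Omega_N|_{\rho-2\delta}\le2M^2\nu\le\tfrac12 .
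\end{equation}
Fix a point of $\TT^d_{\rho-2\delta}$. If $W=Lu+Nv$, then
$\pair NW=u+\Omega_Nv$ and $\pair LW=\Omega_Lu-v$. Therefore
$\max\{|u|,|v|\}\le2\max\{|\pair LW|,|\pair NW|\}$. In particular, the square
matrix $\begin{pmatrix}L&N\end{pmatrix}$ is invertible, and
\begin{equation}\label{eq:frame}
|W|\le4M\max\{|\pair LW|,|\pair NW|\}\qquad\text{for every }W\in\CC^{2n}.
\end{equation}
Taking $W=E$, and then using \eqref{eq:XL}, we obtain
\begin{equation}\label{eq:E}
|E|_{\rho-2\delta}\le4M\ep\le M^2\ep,\qquad
|\cX L|_{\rho-3\delta}\le4M\nu+4M^2\ep\le M^3\nu .
\end{equation}

\medskip\noindent\emph{Step 2: The normal correction.}
Define
\[
\xi=\xi_0+\aver T^{-1}\aver{\eta^L-T\xi_0},\qquad w=T\xi-\eta^L,\qquad
V=N\xi,\qquad \bar K=K+V .
\]
Then $\Lie\xi=\eta^N$ and $\aver w=0$. On $\TT^d_{\rho-\delta}$ we have
$|\xi|\le2M^2\ep$, and hence
\begin{equation}\label{eq:sizes}
|V|,\ |B\xi|,\ |w|\le M^4\ep .
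\end{equation}
Since $\ep\le\lambda\delta$, the segments from $K$ to $\bar K$ lie in $\cV$. We
claim that, on $\TT^d_{\rho-3\delta}$,
\begin{equation}\label{eq:claim}
\bar E=\bar Lw+R,\qquad |R|\le M^{13}\nu\ep,\qquad |\bar L|\le2M,\qquad
|\Omega_{\bar L}|\le M^9\nu .
\end{equation}
All the estimates in the rest of this step hold on that strip.

By Taylor's formula, $\bar E=E+\cX V+Q$ with $|Q|\le\frac12M^9\nu\ep$. Apply
\eqref{eq:wronskian} to $\pair LV=-\xi$. Its left side is $-\eta^N=-\pair LE$, so
\begin{equation}\label{eq:LE}
\pair L{\bar E}=\pair LQ-\pair{\cX L}V-L^\top\D\Omega[E]\,V,\qquad
|\pair L{\bar E}|\le(\tfrac12M^{11}+2M^8)\nu\ep\le M^{11}\nu\ep .
\end{equation}
Next apply \eqref{eq:XJ} to $W=LB\xi$, for which $JW=V$ and
$\cX W=(\cX L)B\xi+L\,\Lie(B\xi)$. This gives
\begin{equation}\label{eq:Ebar}
\bar E=E+\Omega^{-1}T_hV+S+Ny,
\end{equation}
where $y=B^{-1}\Lie(B\xi)$ and
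\[
S=Q+\bigl(J\,\cX L+\D J[E]\,L\bigr)B\xi,\qquad
|S|\le(\tfrac12M^9+2M^8)\nu\ep\le M^9\nu\ep .
\]
We do not estimate $y$ from its definition. Instead, we pair \eqref{eq:Ebar} with
$L$ and use \eqref{eq:LE}:
\[
y=\eta^N+L^\top T_hV+\pair LS-\pair L{\bar E},\qquad
|y|\le(1+M^6+2M^{11}\nu)\ep\le M^7\ep .
\]
Pairing \eqref{eq:Ebar} with $N$ gives
$\pair N{\bar E}=-\eta^L+T\xi+\pair NS+\Omega_Ny$. Therefore
\[
\pair N{\bar E-Lw}=\pair NS+\Omega_Ny,\qquad
\pair L{\bar E-Lw}=\pair L{\bar E}-\Omega_Lw .
\]
By \eqref{eq:defect}, both vectors are bounded by
$(M^{11}+2M^9)\nu\ep\le2M^{11}\nu\ep$. Then \eqref{eq:frame} yields
$|\bar E-Lw|\le8M^{12}\nu\ep$.

Finally, $|\bar L-L|\le|\D V|+M|V|\le M^6\nu\le1$ and
$|\Omega\circ\bar K-\Omega\circ K|\le M^5\nu$. Hence $|\bar L|\le2M$, and
\[
|\bar E-\bar Lw|\le(8M^{12}+M^{10})\nu\ep,\qquad
|\Omega_{\bar L}|\le|\Omega_L|+(3M^8+2M^7)\nu .
\]
This proves \eqref{eq:claim}.

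\medskip\noindent\emph{Step 3: The tangent correction.}
Let $\zeta=(\zeta_1,\zeta_2)=-\Rus w$, with values in $\CC^d\times\CC^{n-d}$. Then
$\Lie\zeta=-w$ and $|\zeta|_{\rho-2\delta}\le M^4\lambda\delta<\delta<r$. So we may
define, on $\TT^d_{\rho-2\delta}$, the real-analytic maps
\[
\phi=\mathrm{id}+\zeta_1,\qquad K^+=\Phi(\zeta_2,\bar K\circ\phi),\qquad
A=\D_z\Phi(\zeta_2,\bar K\circ\phi).
\]
Since $|\D_s\Phi|\le M$ and $|\D K|\le M$,
\[
|K^+-K|\le|K^+-\bar K\circ\phi|+|V\circ\phi|+|K\circ\phi-K|
\le(M^5+M^4+M^5)\lambda\delta
\]
on $\TT^d_{\rho-2\delta}$. This and the Cauchy estimate give \eqref{eq:move}. In
particular, $K^+$ takes values in $\cV$.

By the chain rule and \eqref{eq:flow},
\[
\D K^+=A\bigl((\D\bar K)\circ\phi+(\bar L\circ\phi)\,\D\zeta\bigr),\qquad
X\circ K^+=A\,(X\circ\bar K\circ\phi)\quad\text{for }X=X_h,X_p .
\]
Thus $L^+=A\,(\bar L\circ\phi)(I+\hD\zeta)$ and
$E^+=A\,\bigl(\bar E\circ\phi-(\bar L\circ\phi)\,w\bigr)$. Insert
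$\bar E=\bar Lw+R$ and use that $\Phi$ is symplectic. We obtain the exact formulas
\begin{align*}
E^+&=A\,\bigl((\bar L\circ\phi)(w\circ\phi-w)+R\circ\phi\bigr),\\
(\eta^N)^+&=(I+\hD\zeta)^\top\Bigl((\Omega_{\bar L}\circ\phi)(w\circ\phi-w)
+\bigl(\bar L^\top(\Omega\circ\bar K)R\bigr)\circ\phi\Bigr).
\end{align*}
The map $\phi$ sends $\TT^d_{\rho-4\delta}$ into $\TT^d_{\rho-3\delta}$, where
\eqref{eq:claim} holds. On $\TT^d_{\rho-4\delta}$ we also have
$|\D\zeta|\le M^4\lambda\le1$ and
\[
|w\circ\phi-w|\le|\D w|_{\rho-2\delta}\,|\zeta|\le M^8\lambda\ep\le\ep .
\]
Therefore
\[
|E^+|\le M(2M^9\lambda+M^{13}\nu)\ep\le M^{15}\lambda\ep,\qquad
|(\eta^N)^+|\le2(M^9+2M^{15})\nu\ep\le M^{16}\nu\ep,
\]
which is \eqref{eq:quad}.
\end{proof}

\begin{remark}
The two exact formulas explain the exponents in the theorem. The only quadratic
term that contains a small divisor is $w\circ\phi-w$. It is tangent to the torus,
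so it reaches the normal error only through the small matrix $\Omega_{\bar L}$.
The normal error thus keeps its advantage of a factor $\mu$ over the tangent one.
\end{remark}

\subsection{Convergence of the iteration}

\begin{proof}[Proof of Theorem~\ref{thm:KAM}]
We return to the notation of the theorem. Put
$\Lambda=\ep/(\gamma\delta^{\tau+1})$ and $t=M^{10}\Lambda$. Condition
\eqref{eq:hyp} says that
\begin{equation}\label{eq:small}
M^{16}t=M^{26}\Lambda<\min\{1,m\},\qquad t\delta<\Delta .
\end{equation}
For $j\ge0$ define
\[
\delta_j=2^{-j}\,\frac\delta q,\qquad
\mu_j=2^{-j\tau}\,\frac{\gamma\delta^\tau}M,\qquad
\lambda_j=2^{-j}M^3\Lambda,\qquad \ep_j=\lambda_j\mu_j\delta_j,
\]
and let $\rho_0=\rho$, $\rho_{j+1}=\rho_j-4\delta_j$. The choice of $q$ and $M$
gives $\delta_j,\mu_j\le1$, $\mu_j\le\gamma\delta_j^\tau/\cR$ and
$\rho_j>\rho-2\delta>\rho_\infty$. Moreover,
\begin{equation}\label{eq:sums}
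M^6\sum_{i\ge0}\lambda_i\le t,\qquad
M^6\sum_{i\ge0}\lambda_i\delta_i\le t\min\{1,\delta\},\qquad
M^{17}\lambda_j\le M^{-1}\le4^{-\tau-1}.
\end{equation}

We construct admissible maps $K_j$ on $\TT^d_{\rho_j}$ that satisfy, on this
strip,
\begin{gather}
|K_j-K|\le M^6\sum_{i<j}\lambda_i\delta_i,\qquad
|\D K_j-\D K|\le M^6\sum_{i<j}\lambda_i,\label{eq:ind1}\\
|\eta^L_j|\le\ep_j,\qquad |\eta^N_j|\le\mu_j\ep_j .\label{eq:ind2}
\end{gather}
Take $K_0=K$. Since $\ep_0=M^2\ep/q\ge2nM\ep$ and $M\mu_0=\gamma\delta^\tau$, the
bounds \eqref{eq:ind2} for $j=0$ follow from \eqref{eq:norms}.

Suppose that $K_j$ has been constructed. The closed ball of radius
$M^6\lambda_j\delta_j$ around $K_j(\theta)$ stays within distance
$t\delta<\Delta$ of $K(\theta)$, so it lies in $\cV$. Hence Lemma~\ref{lem:step}
applies with $\rho_j,\delta_j,\mu_j,\ep_j$, and we set $K_{j+1}=K_j^+$. By
\eqref{eq:move}, this map satisfies \eqref{eq:ind1}. By \eqref{eq:small},
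\eqref{eq:sums} and Lemma~\ref{lem:stability}, it is admissible. Then
\eqref{eq:quad} and \eqref{eq:sums} give
\begin{align*}
|\eta^L_{j+1}|&\le M^2|E_{j+1}|\le M^{17}\lambda_j\ep_j
\le4^{-\tau-1}\ep_j\le\ep_{j+1},\\
|\eta^N_{j+1}|&\le M^{16}\lambda_j\mu_j\ep_j
\le4^{-\tau-1}\mu_j\ep_j=\mu_{j+1}\ep_{j+1}.
\end{align*}
This closes the induction.

By \eqref{eq:move}, the maps $K_j$ converge uniformly on $\TT^d_{\rho-2\delta}$,
together with their first derivatives, to a real-analytic map $K_\infty$. On this
strip,
\[
|K_\infty-K|\le t\min\{1,\delta\}<\Delta,\qquad |\D K_\infty-\D K|\le t .
\]
The first bound gives \eqref{eq:concl1}. Since $E_j\to0$ by \eqref{eq:quad}, the
map $K_\infty$ solves the invariance equation. Finally, Lemma~\ref{lem:stability}
and \eqref{eq:norms} give, for each $Y$ in \eqref{eq:list},
\[
\|Y_\infty-Y\|_{\rho_\infty}\le2nM^{15}t\le M^{26}\Lambda<m .
\]
This proves both inequalities in \eqref{eq:concl2}.
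\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} T.~Alazard and C.~Shao.
KAM via standard fixed point theorems. arXiv:2312.13971, 2023.

\bibitem{Arnold} V.I.~Arnold.
Proof of a theorem of A.N.~Kolmogorov on the preservation of conditionally
periodic motions under a small perturbation of the Hamiltonian.
\emph{Uspehi Mat. Nauk}, 18(5):13--40, 1963.

\bibitem{BB} M.~Berti and P.~Bolle.
A Nash--Moser approach to KAM theory. In \emph{Hamiltonian partial differential
equations and applications}, Fields Inst. Commun. 75, pages 255--284, 2015.

\bibitem{Llave} R.~de la Llave.
A tutorial on KAM theory. In \emph{Smooth ergodic theory and its applications},
Proc. Sympos. Pure Math. 69, pages 175--292. Amer. Math. Soc., 2001.

\bibitem{LGJV} R.~de la Llave, A.~Gonz\'alez, \`A.~Jorba, and J.~Villanueva.
KAM theory without action-angle variables.
\emph{Nonlinearity}, 18(2):855--895, 2005.

\bibitem{FH} J.-Ll.~Figueras and A.~Haro.
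A modified parameterization method for invariant Lagrangian tori for partially
integrable Hamiltonian systems. \emph{Physica D}, 462:134127, 2024.
Statement numbers refer to arXiv:2304.10205.

\bibitem{FHL} J.-Ll.~Figueras, A.~Haro, and A.~Luque.
Rigorous computer-assisted application of KAM theory: a modern approach.
\emph{Found. Comput. Math.}, 17(5):1123--1193, 2017.

\bibitem{HCFLM} A.~Haro, M.~Canadell, J.-Ll.~Figueras, A.~Luque, and J.-M.~Mondelo.
\emph{The parameterization method for invariant manifolds}.
Applied Mathematical Sciences 195. Springer, 2016.

\bibitem{HL} A.~Haro and A.~Luque.
A-posteriori KAM theory with optimal estimates for partially integrable systems.
\emph{J. Differential Equations}, 266(2-3):1605--1674, 2019.

\bibitem{Herman} M.-R.~Herman.
Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, Vol.~2.
\emph{Ast\'erisque}, 144, 1986.

\bibitem{Kolmogorov} A.N.~Kolmogorov.
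On conservation of conditionally periodic motions for a small change in
Hamilton's function. \emph{Dokl. Akad. Nauk SSSR}, 98:527--530, 1954.

\bibitem{Moser62} J.~Moser.
On invariant curves of area-preserving mappings of an annulus.
\emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II}, pages 1--20, 1962.

\bibitem{Moser66} J.~Moser.
On the theory of quasiperiodic motions. \emph{SIAM Rev.}, 8(2):145--172, 1966.

\bibitem{Russmann} H.~R\"ussmann.
On optimal estimates for the solutions of linear partial differential equations
of first order with constant coefficients on the torus. In \emph{Dynamical
systems, theory and applications}, Lecture Notes in Phys. 38, pages 598--624.
Springer, 1975.

\bibitem{Villanueva} J.~Villanueva.
A new approach to the parameterization method for Lagrangian tori of Hamiltonian
systems. \emph{J. Nonlinear Sci.}, 27:495--530, 2017.

\end{thebibliography}

\appendix

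\section{The Cauchy and R\"ussmann estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:Russmann}]
The first bound is Cauchy's inequality for $z\mapsto v(\theta+ze)$ on the disc
$|z|\le\delta$, where $|e|=1$. For the second we follow \cite{Russmann}. Composing
with linear functionals, we may assume that $v$ is scalar. The only possible
solution with zero average is
\[
\Rus v=-\sum_{k\ne0}\frac{\hat v_k}{2\pi i\,k\cdot\omega}\,e^{2\pi ik\cdot\theta}.
\]
This series converges locally uniformly on $\TT^d_\rho$, and it is real on $\TT^d$
if $v$ is. Add Parseval's identities on the $2^d$ tori
$\operatorname{Im}\theta=(\pm\rho',\dots,\pm\rho')$ and let $\rho'\uparrow\rho$.
This gives $\sum_k|\hat v_k|^2e^{4\pi|k|_1\rho}\le2^d|v|_\rho^2$. By the
Cauchy--Schwarz inequality,
\[
|\Rus v|_{\rho-\delta}^2\le\frac{2^d|v|_\rho^2}{4\pi^2}
\sum_{k\ne0}\frac{e^{-4\pi|k|_1\delta}}{(k\cdot\omega)^2}
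=\frac{2^d|v|_\rho^2}{4\pi^2}\int_0^\infty e^{-x}\,
\Sigma\Bigl(\frac x{4\pi\delta}\Bigr)\,dx,
\]
where $\Sigma(\ell)=\sum_{0<|k|_1\le\ell}(k\cdot\omega)^{-2}$. The numbers
$k\cdot\omega$ with $|k|_1\le\ell$, among which is $0$, are at mutual distance at
least $\gamma(2\ell)^{-\tau}$. Hence
\[
\Sigma(\ell)\le2\gamma^{-2}(2\ell)^{2\tau}\sum_{j\ge1}j^{-2}
=\frac{\pi^2}3\,\gamma^{-2}(2\ell)^{2\tau},
\]
and integration gives the stated constant.
\end{proof}

\end{document}
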